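\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\PV}{$(P_{\V})$}

\begin{document}

\title[Stability of heat kernel estimates for Schr\"odinger operators]{Stability of two-sided heat kernel estimates for Schr\"odinger operators, and the range of the Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article has two parts. In the first, we characterize the Schr\"odinger operators $\Delta+\V$ on a doubling manifold whose heat kernel has two-sided Gaussian estimates weighted by a positive solution $h$. No sign, decay or smallness is imposed on $\V$, and the characterization involves only the size of the quadratic form. The stability theorem of Grigor'yan and Saloff-Coste thus extends to operators with a potential. For strongly subcritical potentials on a manifold with Poincar\'e inequalities, the estimates are equivalent to an explicit connectivity condition on $\V_+$ alone. In the second part, we determine in terms of $h$ the exponents $p$ for which $d(\Delta+\V)^{-1/2}$ is bounded on $L^p$.
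\end{abstract}

\maketitle

\section{Introduction}

By a theorem of A.~Grigor'yan and L.~Saloff-Coste (\cite{G1}, \cite{SC}), the heat kernel of a complete manifold has two-sided Gaussian estimates if and only if the measure is doubling and the Poincar\'e inequalities hold. In particular, the validity of these estimates depends only on the size of the metric and of the measure. We study the corresponding question for a Schr\"odinger operator $L=\Delta+\V$, and its consequences for the Riesz transform $dL^{-1/2}$.

Our starting point is the article \cite{Dev} by B.~Devyver. Improving on a result of Takeda \cite{T}, he shows that the Gaussian estimates survive the addition of a subcritical potential which is small at infinity in a Kato sense. Under further hypotheses, he finds that $dL^{-1/2}$ is bounded on $L^p$ exactly when $p$ is less than the parabolic dimension of the manifold, which extends a theorem of Guillarmou and Hassell \cite{GuH}. Both results rest on a solution of $Lh=0$ lying between two positive constants. When the potential is as strong as the Laplacian on infinitely many scales, there is in general no such solution, and both conclusions fail. The estimate to be expected is then
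\begin{equation}\label{intro}
p_t^{\V}(x,y)\asymp \frac{h(x)}{h_{B(x,\sqrt t)}}\,\frac{h(y)}{h_{B(y,\sqrt t)}}\,\frac{1}{V(x,\sqrt t)}\,e^{-c\frac{d^2(x,y)}{t}},
\end{equation}
where $h$ is a positive solution, $h_B$ is its mean over $B$, and $c$ may differ in the upper and lower bounds. Potentials of this strength have been much studied, starting with Davies and Simon \cite{DS}; see for instance \cite{Z}, \cite{MS}, \cite{GS}, \cite{G2}, \cite{MT}, \cite{IKO}. As far as we know, the existing proofs of estimates such as \eqref{intro} use pointwise information, typically that $\V$ is of inverse-square type with respect to a point or a regular set, and no criterion was available for a general potential.

We prove that, for an arbitrary locally bounded potential on a doubling manifold, \eqref{intro} is equivalent to the conjunction of a Sobolev inequality and a Poincar\'e-type condition for the quadratic form of $L$ (Theorem \ref{main}). Neither condition mentions $h$. It follows that \eqref{intro} {\em passes from one Schr\"odinger operator to any other with a comparable quadratic form} (Corollary \ref{stab}), although the two heat kernels may have entirely different rates of decay. On a manifold with Poincar\'e inequalities, we then describe all the strongly subcritical potentials for which \eqref{intro} holds (Theorem \ref{perc}). The negative part of $\V$ plays no role, and the condition on the positive part is that, at every scale, the region where it is negligible has a component of almost full measure. Among the consequences are the exact growth of $\|e^{-tL}\|_{p,p}$, which is the problem considered in \cite{DS}, and a parabolic counterpart of the Green function estimates of Frazier, Nazarov and Verbitsky \cite{FNV}.

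The second part concerns the Riesz transform. Without potential, it is now known to be bounded for $1<p\le2$ on every complete manifold \cite{CJLL}. A potential can shorten the range at both ends. Sufficient conditions were given by Assaad and Ouhabaz \cite{AO}, and exact ranges were found in \cite{GuH} and \cite{Dev} for small potentials, and by Hassell and Lin \cite{HL} for homogeneous potentials on cones. For operators satisfying \eqref{intro} whose Riesz transform is bounded on $L^2$, and under assumptions on the manifold which hold for instance in $\R^n$, $n\ge3$, we obtain a necessary and sufficient condition for each $p$ (Theorem \ref{riesz}). For $p<2$ it is a reverse H\"older inequality for $h$, and for $p>2$ it is the Hardy inequality $\|v\,dh\|_p\le C\|h\,dv\|_p$.

As in \cite{G2} and \cite{Dev}, we use the $h$-transform, which reduces \eqref{intro} to properties of the measure $h^2\mu$. We obtain its doubling property by combining a $BMO$ bound for $\log h$ with a weak reverse H\"older inequality; this idea is due to Jaye, Maz'ya and Verbitsky \cite{JMV}, for form-bounded potentials in $\R^n$. The main new point is the Poincar\'e inequality. If $\V\le0$ on $\R^n$, one could appeal to the theory of $A_2$ weights \cite{FKS}, but in general $h^2$ is not such a weight. We show instead that the set where $h$ is too small can be removed by a logarithmic cut-off, at no cost for a Poincar\'e inequality ``in measure''.

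\medskip

Section 2 fixes the setting and collects known results. In Section 3 we study the measure $h^2\mu$. Section 4 contains the characterization of \eqref{intro} and its consequences, and Section 5 the criterion in terms of $\V_+$. The Riesz transform is treated in Section 6.

\section{Preliminaries}

{\em Notation:} $f\lesssim g$ means $f\le Cg$, and $f\sim g$ means $f\lesssim g\lesssim f$. Unless otherwise stated, $B$ is a ball of radius $r$, and $aB$ is the concentric ball of radius $ar$. We set
$$f_B=\frac1{\mu(B)}\int_Bf\,d\mu,\qquad \av{f}_{p,B}=\Big(\frac1{\mu(B)}\int_B|f|^p\,d\mu\Big)^{1/p}.$$
A {\em cut-off function for} $B$ is a $2/r$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B$ and compactly supported in $2B$. Elsewhere, ``Lipschitz'' means locally Lipschitz.

\medskip

{\em Convention:} the Laplacian is non-negative. Constants depend only on the exponents and constants in the hypotheses, and never on local bounds for the potential.

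\subsection{Heat kernel estimates for the Laplacian}

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold, and $\mu$ is a measure with smooth positive density. We write $V(x,r)=\mu(B(x,r))$, and denote by $\Delta$ the weighted Laplacian and by $p_t$ its heat kernel. We always assume that
\begin{equation}\label{D}\tag{$D$}
V(x,2r)\lesssim V(x,r),\qquad\forall x\in M,\ \forall r>0.
\end{equation}
There are then $0<\nu'\le\nu$ such that $(r/s)^{\nu'}\lesssim V(x,r)/V(x,s)\lesssim(r/s)^\nu$ for $r\ge s$. We consider the Poincar\'e inequalities
\begin{equation}\label{Pp}\tag{$P_p$}
\av{u-u_B}_{p,B}\lesssim r\av{du}_{p,B},
\end{equation}
for all balls $B$ and all Lipschitz $u$ on $B$, and we write $(P)$ for $(P_2)$. The Li--Yau estimates are
\begin{equation}\label{LY}\tag{$LY$}
\frac{e^{-Cd^2(x,y)/t}}{V(x,\sqrt t)}\lesssim p_t(x,y)\lesssim\frac{e^{-cd^2(x,y)/t}}{V(x,\sqrt t)},\qquad\forall x,y\in M,\ \forall t>0.
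\end{equation}
The following facts can be found in \cite{SC}, \cite{HK} and \cite{CJKS}, except for (b), which is the theorem of Keith and Zhong \cite{KZ}. They remain true for densities of class $C^1$, see \cite{Stu}.

\begin{Thm}\label{known}
The estimates \eqref{LY} are equivalent to \eqref{D} and $(P)$ together. Under \eqref{D}, $(P)$ follows from its weak form, with a fixed dilate of $B$ on the right-hand side. If \eqref{D} and $(P)$ hold, then:
\begin{enumerate}
\item[(a)] There is $\sigma>1$ such that $\av{u}_{\sigma q,B}\lesssim r\av{du}_{q,B}+\av u_{q,B}$ for each $q\ge2$. One can take $\sigma=\frac{\nu}{\nu-2}$ if $\nu>2$. The last term can be dropped if $u$ is supported in $B$.
\item[(b)] $(P_s)$ holds for some $s\in(1,2)$.
\item[(c)] $\sup_B|u|\lesssim\av u_{1,2B}+r^2\sup_{2B}|\Delta u|$. Positive harmonic functions on $M$ are constant, $e^{-t\Delta}1=1$, and $t|\partial_tp_t|$ satisfies the upper bound in \eqref{LY}.
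\item[(d)] If $d\Delta^{-1/2}$ is bounded on $L^p$, $2<p<\infty$, there is $q>p$ such that $\av{dw}_{q,B}\lesssim\av{dw}_{2,2B}$ for all $w$ harmonic in $2B$.
\end{enumerate}
\end{Thm}

\subsection{Reverse H\"older inequalities and oscillation}

A positive function $h$ satisfies the reverse H\"older inequality of exponent $p$ if, for all balls,
\begin{equation}\label{RH}\tag{$RH_p$}
\av h_{p,B}\lesssim h_B.
\end{equation}
We use Gehring's lemma in the following form (see \cite[Chapter 3]{Bj}). Let $1\le s<p$ and $a\ge1$. If $\av f_{p,B}\lesssim\av f_{s,aB}$ whenever $aB$ lies in an open set $\Omega$, then for some $q>p$ one has $\av f_{q,B}\lesssim\av f_{s,2B}$ whenever $2B\subset\Omega$. The exponent on the right can also be lowered, as is well known:

\begin{Lem}\label{lower}
Let $f$ be continuous and $0<s<p<q$. If $\av f_{q,B}\lesssim\av f_{p,2B}$ for all balls, then $\av f_{p,B}\lesssim\av f_{s,2B}$ for all balls.
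\end{Lem}

\begin{proof}
Let $B=B(x,r)$, and let $S<\infty$ be the supremum of $(\rho/r)^{\nu/s}\av f_{p,B(y,\rho)}$ over $d(x,y)+2\rho\le2r$. Cover such a ball by a bounded number of balls $B'$ of radius $\rho/4$ centered in it. Each $2B'$ enters the supremum. By H\"older's inequality, for some $\theta\in(0,1)$,
$$\av f_{p,B'}\le\av f_{q,B'}^\theta\av f_{s,B'}^{1-\theta}\lesssim(r/\rho)^{\nu/s}S^\theta\av f_{s,2B}^{1-\theta}.$$
Hence $S\lesssim S^\theta\av f_{s,2B}^{1-\theta}$.
\end{proof}

For $f$ continuous and $0<\eta<1$, let $\omega_\eta(f,B)$ be the length of the shortest closed interval $I$ such that
$$\mu(\{x\in B:f(x)\notin I\})\le\eta\,\mu(B).$$
By Chebyshev's inequality, $\omega_\eta(f,B)\le2\eta^{-1/2}\av{f-f_B}_{2,B}$. We denote by $m_B(f)$ the smallest median of $f$ on $B$, with respect to $\mu$. The next lemma goes back to John and Str\"omberg, see \cite{ST}.

\begin{Lem}\label{JS}
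There is $\eta_0\in(0,\frac12)$, depending only on \eqref{D}, such that:
\begin{enumerate}
\item[(i)] if $B'\subset B$ has half the radius of $B$, then $|m_{B'}(f)-m_B(f)|\le\omega_{\eta_0}(f,B)$;
\item[(ii)] if $\omega_{\eta_0}(f,B)\le\Lambda$ for all balls, then for all balls and integers $k\ge0$,
$$\mu(\{x\in B:|f(x)-m_B(f)|>k\Lambda\})\le2^{-k}\mu(B).$$
\end{enumerate}
\end{Lem}

\begin{proof}
If $f\in I$ on more than half of a ball, its median there lies in $I$. This gives (i) for $\eta_0$ small. For (ii), take a closed interval $I$ of length $\Lambda$ such that the open set $Z=2B\cap\{f\notin I\}$ has measure at most $\eta_0\mu(2B)$. If $\eta_0$ is small, $Z$ fills less than half of $B(y,r)$ for all $y\in B$. For $y\in B\cap Z$, let $\rho$ be the largest of the radii $5^{-j}r$, $j\ge0$, such that $Z$ fills at least half of $B(y,\rho)$. Then the median of $f$ on $B(y,5\rho)$ lies in $I$. By Vitali's lemma, $B\cap Z$ is covered by balls $B_i$ with $|m_{B_i}(f)-m_B(f)|\le\Lambda$ and $\sum\mu(B_i)\le C\mu(Z)\le\frac12\mu(B)$. Since $|f-m_B(f)|\le\Lambda$ on $B\setminus Z$, (ii) follows by induction on $k$.
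\end{proof}

\subsection{Schr\"odinger operators and $h$-transform}

Let $\V$ be real and locally bounded, and for $u$ Lipschitz with compact support let
$$Q(u)=\int_M(|du|^2+\V u^2)\,d\mu.$$
We write $Q_+$ for the form with potential $\V_+=\max(\V,0)$. Following \cite{DS}, $\V$ is {\em strongly subcritical} if $Q\ge\varepsilon Q_+$ for some $\varepsilon>0$; every $\V\ge0$ is such.

Assume that $Q\ge0$. Let $L=\Delta+\V$ be the operator associated with the closure of $Q$, and $p_t^\V$ its heat kernel. By the Allegretto--Piepenbrink theorem (see \cite{P}), $Lh=0$ has a positive solution, which is of class $C^1$. Set
$$\mu_h=h^2\mu,\qquad d_hu=h\,d(u/h).$$
Then $Q(u)=\|d_hu\|_2^2$. Thus multiplication by $h$ intertwines $L$ with the Laplacian $\Delta_h$ of $(M,\mu_h)$, whose heat kernel is $p_t^\V(x,y)/h(x)h(y)$.

\begin{Def}
We say that $L$ satisfies \eqref{LYh} if $Q\ge0$ and there is a positive solution $h$ such that, for all $x,y\in M$ and $t>0$, with $B=B(x,\sqrt t)$,
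\begin{equation}\label{LYh}\tag{$LY_h$}
\frac{h(x)h(y)}{h_B^2\,\mu(B)}\,e^{-Cd^2(x,y)/t}\lesssim p_t^\V(x,y)\lesssim\frac{h(x)h(y)}{h_B^2\,\mu(B)}\,e^{-cd^2(x,y)/t}.
\end{equation}
\end{Def}

\begin{Lem}\label{reduce}
\eqref{LYh} holds if and only if $\mu_h$ satisfies \eqref{D} and $(P)$, and $h$ satisfies $(RH_2)$.
\end{Lem}

\begin{proof}
Condition $(RH_2)$ means that $\mu_h(B)\sim h_B^2\mu(B)$, and then \eqref{LYh} is \eqref{LY} for $\mu_h$. It remains to see that \eqref{LYh} implies $(RH_2)$. This follows from the lower bound and $e^{-t\Delta_h}1\le1$.
\end{proof}

Under \eqref{LYh} we therefore have $h_{2B}\sim h_B$. The ratio of the means of $h$ over two balls of radius $r$ at distance $\rho$ is then at most $C(1+\rho/r)^C$, so that \eqref{intro} holds. By Gehring's lemma, \eqref{RH} implies $(RH_q)$ for some $q>p$. In particular $h^2$ is an $A_\infty$ weight (see \cite[Chapter I]{ST}): for some $\gamma>0$,
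\begin{equation}\label{Ainf}
\frac{\mu(E)}{\mu(B)}\lesssim\Big(\frac{\mu_h(E)}{\mu_h(B)}\Big)^\gamma,\qquad\forall E\subset B.
\end{equation}

Finally, let $X$ be $d_h$, $d$, or multiplication by $|\V|^{1/2}$, and assume that $\|Xu\|_2^2\lesssim Q(u)$. For sets $E,F$ at distance $\rho$,
\begin{equation}\label{gaff}
\|\mathbf 1_Fe^{-tL}\mathbf 1_E\|_{2,2}+\sqrt t\,\|\mathbf 1_FXe^{-tL}\mathbf 1_E\|_{2,2}\lesssim e^{-c\rho^2/t}.
\end{equation}
For $X=d_h$ these are the Gaffney estimates on $(M,\mu_h)$, see \cite{ACDH}. The other cases follow from $\|\phi Xu\|_2\lesssim\|\phi\,d_hu\|_2+\|u\,d\phi\|_2$. One takes $\phi=1$ if $\rho\le\sqrt t$, and $\phi=(1-2d(\cdot,F)/\rho)_+$ otherwise.

\section{Positive solutions of a Schr\"odinger operator}

We introduce two conditions on $Q$. The first is a Sobolev inequality: for some $q>2$ and all balls,
\begin{equation}\label{S}\tag{$S_\V$}
\av u_{q,B}^2\lesssim\frac{r^2}{\mu(B)}\,Q(u),\qquad\forall u\in C_0^\infty(B).
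\end{equation}
The second asks for cut-off functions of low energy whose support is well connected.

\begin{Def}\label{defP}
We say that \PV\ holds if for every $\eta\in(0,1)$ there is $A\ge1$ with the following property. For every ball $B$ there is a Lipschitz function $\chi\ge0$, vanishing outside $AB$, such that:
\begin{enumerate}
\item[(a)] $\mu(B\cap\{\chi<1\})\le\eta\,\mu(B)$;
\item[(b)] $\|\chi\|_2^2\le A\mu(B)$ and $Q(\chi)\le Ar^{-2}\mu(B)$;
\item[(c)] $\omega_\eta(f,B)\le Ar\mu(B)^{-1/2}\|\chi\,df\|_2$ for every Lipschitz $f$.
\end{enumerate}
\end{Def}

If $M$ satisfies $(P)$, an ordinary cut-off function satisfies (a) and (c), and only its energy has to be checked. The freedom in the choice of $\chi$ allows one to avoid the places where $\V$ is large. It plays a role similar to that in the cut-off Sobolev inequality of Barlow and Bass \cite{BB}. The result of this section is:

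\begin{Thm}\label{weight}
Assume that $Q\ge0$ and that \PV\ holds. Let $h$ be a positive solution of $Lh=0$ such that, for some $q>2$ and all balls,
\begin{equation}\label{wrh}
\av h_{q,B}\lesssim\av h_{2,2B}.
\end{equation}
Then $h$ satisfies $(RH_q)$, and $\mu_h$ satisfies \eqref{D} and $(P)$.
\end{Thm}

The advantage of $\omega_\eta$ over the variance is that a set of small capacity can be removed from a Poincar\'e inequality without any error term:

\begin{Lem}\label{remove}
Let $\eta+\eta'<\frac12$, and let $w\ge0$ be a function such that $\omega_\eta(f,B)\le\|w\,df\|_2$ for all Lipschitz $f$. Let $\psi:M\to[0,1]$ be Lipschitz, with
$$\mu(B\cap\{\psi<1\})\le\eta'\mu(B),\qquad\|w\,d\psi\|_2\le\tfrac12.$$
Then $\omega_{2(\eta+\eta')}(v,B)\le2\|w\psi\,dv\|_2$ for all Lipschitz $v$.
\end{Lem}

\begin{proof}
Let $\theta=(\eta+\eta')\mu(B)$, and
$$s_0=\inf\{s:\mu(B\cap\{v\le s\})>\theta\},\qquad s_1=\sup\{s:\mu(B\cap\{v\ge s\})>\theta\}.$$
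Then $s_0\le v\le s_1$ on $B$ outside a set of measure at most $2\theta$. If $s_0<s<s'<s_1$, the function $f=\psi\min(1,(v-s)_+/(s'-s))$ takes each of the values $0$ and $1$ on a subset of $B$ of measure greater than $\eta\mu(B)$. Hence
$$1\le\omega_\eta(f,B)\le\frac12+\frac{\|w\psi\,dv\|_2}{s'-s}.$$
Letting $s\to s_0$ and $s'\to s_1$, we get $s_1-s_0\le2\|w\psi\,dv\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
We use \PV\ with the single value $\eta=\eta_0/8$. Let $a_B=m_B(h)$.

\medskip

\noindent{\em Step 1: estimates on one ball.} We claim that, for every ball $B$ and every Lipschitz $v$,
\begin{equation}\label{one}
\omega_{\eta_0}(\log h,B)\lesssim1,\qquad\omega_{\eta_0}(v,B)\lesssim\frac{r}{a_B\,\mu(B)^{1/2}}\,\|h\,dv\|_{L^2(AB)}.
\end{equation}
Let $\chi$ be given by \PV, let $w=Ar\mu(B)^{-1/2}\chi$, and let $g=\log(\chi/h)$, with $g=-\infty$ where $\chi=0$. Since
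$$\int_{\{\chi>0\}}\chi^2|dg|^2\,d\mu=\int_Mh^2|d(\chi/h)|^2\,d\mu=Q(\chi),$$
property (b) gives $\|w\,dg\|_{L^2(\{\chi>0\})}\le\Lambda:=A^{3/2}$. Apply (c) to the Lipschitz function $\max(g,-k)$, with $k$ so large that it equals $g$ on $B\cap\{\chi\ge1\}$. Using also (a) and the bound on $\|\chi\|_2$, we find $E\subset B$, with $\mu(B\setminus E)\le3\eta\mu(B)$, on which $1\le\chi\le(A/\eta)^{1/2}$ and $g$ oscillates by at most $\Lambda$. Thus $\log h=\log\chi-g$ has bounded oscillation on $E$. This proves the first inequality, and shows that $h\sim a_B$ on $E$.

Let $b=\sup_Eg$, so that $e^b\lesssim1/a_B$. Let $\psi$ be equal to $1$ where $g\le b$, to $0$ where $g\ge b+2\Lambda$, and affine in $g$ in between. Then $\psi=1$ on $E$, $\|w\,d\psi\|_2\le\frac12$, and
$$\chi\psi\le e^{b+2\Lambda}h\lesssim h/a_B.$$
Lemma \ref{remove}, with $\eta'=3\eta$, gives the second inequality in \eqref{one}.

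\medskip

\noindent{\em Step 2: doubling.} By Lemma \ref{JS} applied to $\log h$, we have $a_{2B}\sim a_B$, and $\av h_{s,B}\lesssim a_B$ for some $s\in(0,1)$. By \eqref{wrh} and Lemma \ref{lower},
$$\tfrac12a_B\le h_B\le\av h_{q,B}\lesssim\av h_{2,2B}\lesssim\av h_{s,4B}\lesssim a_B.$$
Hence $(RH_q)$ holds, $\mu_h(B)\sim a_B^2\mu(B)$, and $\mu_h$ is doubling.

\medskip

\noindent{\em Step 3: the Poincar\'e inequality.} By Step 2, \eqref{one} reads
$$\omega_{\eta_0}(v,B)\lesssim r\,e(B),\qquad\text{where }\ e(B)^2=\frac1{\mu_h(AB)}\int_{AB}|dv|^2\,d\mu_h.$$
For $y\in B$, let $B_j(y)=B(y,2^{-j}r)$. The medians of $v$ on $B_j(y)$ tend to $v(y)$, and $B_0(y)\subset2B$. By Lemma \ref{JS}(i),
$$|v(y)-m_{2B}(v)|\lesssim r\,e(2B)+\sum_{j\ge0}2^{-j}r\,e(B_j(y)).$$
Since $\mu_h$ is doubling, Fubini's theorem gives, uniformly in $j$,
$$\int_Be(B_j(y))^2\,d\mu_h(y)\lesssim\int_{2AB}|dv|^2\,d\mu_h.$$
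Minkowski's inequality now yields
$$\int_B|v-m_{2B}(v)|^2\,d\mu_h\lesssim r^2\int_{2AB}|dv|^2\,d\mu_h.$$
This is the weak form of $(P)$ for $\mu_h$, and we conclude by Theorem \ref{known}.
\end{proof}

\section{Heat kernel estimates}

We can now state the main result of the article.

\begin{Thm}\label{main}
Let $M$ satisfy \eqref{D}, and let $\V$ be any real, locally bounded potential. Then $\Delta+\V$ satisfies \eqref{LYh} if and only if \eqref{S} and \PV\ hold. In this case, the positive solution $h$ is unique up to a constant factor.
\end{Thm}

\begin{Cor}\label{stab}
\begin{enumerate}
\item[(i)] Let $Q_1,Q,Q_2$ be the forms of three Schr\"odinger operators on $M$, with $Q_1\lesssim Q\lesssim Q_2$. If the first and the last satisfy \eqref{LYh}, so does the second, each with its own $h$.
\item[(ii)] \eqref{LYh} is preserved if the metric, the measure and the potential are changed in such a way that the metrics, the measures and the forms $Q$ are comparable.
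\end{enumerate}
\end{Cor}

\begin{Cor}\label{classes}
Let $M$ satisfy \eqref{D} and $(P)$. Then \eqref{LYh} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $Q(u)\sim\|du\|_2^2$; in particular, $\V\le0$ is strongly subcritical.
\item[(ii)] $\|du\|_2^2\lesssim Q(u)$, and $r^2(\V_+)_B\lesssim1$ for all balls.
\item[(iii)] $\nu<4$, $\V\le0$ and $Q\ge0$.
\end{enumerate}
\end{Cor}

\begin{Rem}
In $\R^n$, $n\ge3$, the condition on $\V_+$ in (ii) holds for all potentials in weak $L^{n/2}$. It also holds for finite sums of inverse squares of distances to subspaces of codimension at least $3$, and our constants are uniform over their truncations. By (iii), in $\R^3$ {\em every} non-negative operator with $\V\le0$, critical or not, satisfies \eqref{LYh} with absolute constants. This is false in $\R^4$: for a critical potential with compact support, $h\sim(1+|x|)^{-2}$, and $(RH_2)$ fails.
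\end{Rem}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{S} and \PV. Then $Q\ge0$; let $h$ be a positive solution. If $\zeta$ is a cut-off function for $B$, then
\begin{equation}\label{cacc}
Q(\zeta h)=\int_M|d\zeta|^2\,d\mu_h\le4r^{-2}\mu_h(2B).
\end{equation}
Thus \eqref{S} on $2B$, applied to $\zeta h$, gives \eqref{wrh}. Theorem \ref{weight} and Lemma \ref{reduce} yield \eqref{LYh}. If $h'$ is another positive solution, $h'/h$ is harmonic for $\Delta_h$, hence constant.

Conversely, assume \eqref{LYh}, and let $\sigma$ be the Sobolev exponent of $\mu_h$. Take $q\in(2,2\sigma)$ so close to $2$ that $(RH_{2+b})$ holds for $b=2\sigma(q-2)/(2\sigma-q)$. If $u=hv$ is supported in $B$, then $|u|^q\,d\mu=|v|^qh^{q-2}\,d\mu_h$. H\"older's inequality and Theorem \ref{known}(a) give
$$\av u_{q,B}\lesssim h_B\Big(\frac1{\mu_h(B)}\int_B|v|^{2\sigma}\,d\mu_h\Big)^{\frac1{2\sigma}}\lesssim\frac{r\,h_B}{\mu_h(B)^{1/2}}\,Q(u)^{1/2},$$
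which is \eqref{S}. Next, the set $B\cap\{h<\tau h_B\}$ has $\mu_h$-measure at most $\tau^2\mu_h(B)$. By \eqref{Ainf}, its $\mu$-measure is at most $\frac\eta2\mu(B)$ for some $\tau=\tau(\eta)>0$. The function $\chi=\zeta h/(\tau h_B)$ then satisfies (a) of Definition \ref{defP}, and (b) by \eqref{cacc}. By $(P)$ for $\mu_h$, for each $f$ there is a constant $k$ such that
$$\int_{B\cap\{\chi\ge1\}}|f-k|^2\,d\mu\le\int_B|f-k|^2\chi^2\,d\mu\lesssim r^2\|\chi\,df\|_2^2,$$
and (c) follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
Condition \eqref{S} is a lower bound for $Q$, whereas $Q$ enters \PV\ only through an upper bound. This proves (i). For (ii), note also that a ball for one metric is contained in a ball for the other, of comparable radius and measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
In all three cases, ordinary cut-off functions give \PV. In cases (i) and (ii), \eqref{S} follows from Theorem \ref{known}(a). In case (iii) we may assume that $2<\nu<4$, so that $\sigma>2$. Fix $\beta\in(\frac1\sigma,\frac12)$, and let $h$ be a positive solution. Testing $\Delta h\ge0$ against $\zeta^2h^{2\beta-1}$ gives $r\av{d(h^\beta)}_{2,B}\lesssim\av{h^\beta}_{2,2B}$. By Theorem \ref{known}(a), \eqref{wrh} holds with $q=2\beta\sigma$, and Theorem \ref{weight} applies.
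\end{proof}

We record some consequences of \eqref{LYh}. The first is a factorization of the kind obtained by Varopoulos \cite{Va} for the Dirichlet heat kernel in Lipschitz domains.

\begin{Pro}\label{conseq}
Assume \eqref{LYh}, and let $H_t(x)=\int_Mp_t^\V(x,y)\,d\mu(y)$. Then $H_t(x)\sim h(x)/h_{B(x,\sqrt t)}$, so that, in the notation of \eqref{intro},
\begin{equation}\label{fact}
p_t^\V(x,y)\asymp\frac{H_t(x)H_t(y)}{V(x,\sqrt t)}\,e^{-cd^2(x,y)/t}.
\end{equation}
In particular, $p_t^\V$ has an unweighted Gaussian upper bound if and only if $(RH_\infty)$ holds. Moreover, for $2\le p\le\infty$ and $t>0$,
\begin{equation}\label{norm}
\|e^{-tL}\|_{p,p}\sim\sup_{x\in M}\frac{\av h_{p,B(x,\sqrt t)}}{h_{B(x,\sqrt t)}}.
\end{equation}
\end{Pro}

\begin{proof}
The measure $h\mu$ is doubling, so the estimate of $H_t$ follows by integrating \eqref{LYh} in $y$. The lower bound in \eqref{norm} is obtained by testing on $\mathbf 1_{B(x,\sqrt t)}$. For the upper bound, let $\{x_i\}$ be a maximal $\sqrt t$-separated set, $B_i=B(x_i,\sqrt t)$ and $d_{ij}=d(x_i,x_j)$. By \eqref{intro} and $(RH_2)$,
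$$|e^{-tL}f|\lesssim\frac h{h_{B_i}}\sum_je^{-cd_{ij}^2/t}\av f_{2,B_j}\qquad\text{on }B_i.$$
Since $\av f_{2,B_j}\le\av f_{p,B_j}$, we conclude by Schur's test.
\end{proof}

For attractive potentials, the weights can be estimated directly in terms of $\V$. Bounds of this exponential form were proved for Green functions in \cite{FNV}.

\begin{Cor}\label{expo}
Let $M$ satisfy \eqref{D} and $(P)$, and let $\V\le0$ be strongly subcritical. Set $K_t=\int_0^te^{-s\Delta}|\V|\,ds$. Then, for all $x,y\in M$ and $t>0$,
$$e^{K_t(x)+K_t(y)}\,p_{ct}(x,y)\lesssim p_t^\V(x,y)\lesssim e^{C(K_{Ct}(x)+K_{Ct}(y))}\,p_{Ct}(x,y).$$
\end{Cor}

\begin{proof}
By \eqref{fact}, it suffices to show that $K_t\le\log H_t\le CK_{Ct}$. The first inequality is Jensen's inequality in the Feynman--Kac formula. With $W=|\V|$, the same formula gives $H_t=1+\int_0^te^{-sL}W\,ds$. Keep the notation of the last proof, and let $w_i=\int_{B_i}W\,d\mu$. We claim that
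$$\int_0^t\big(e^{-sL}(W\mathbf 1_{B_j}),W\mathbf 1_{B_i}\big)\,ds\lesssim e^{-cd_{ij}^2/t}(w_iw_j)^{1/2}.$$
Indeed, $\|W^{1/2}u\|_2^2\lesssim Q(u)$ implies $\|L^{-1/2}(W\mathbf 1_{B_i})\|_2^2\lesssim w_i$, which settles the case $d_{ij}\le4\sqrt t$. In the other case, composing \eqref{gaff} with its adjoint bounds the integrand by $Cs^{-1}e^{-cd_{ij}^2/s}(w_iw_j)^{1/2}$.

It follows that $\int_{B_i}WH_t\,d\mu\lesssim\sum_je^{-cd_{ij}^2/t}w_j$. By \eqref{fact} and the lower bound in \eqref{LY},
$$\partial_tH_t(x)=e^{-tL}W(x)\lesssim\frac{H_t(x)}{V(x,\sqrt t)}\sum_je^{-cd^2(x,x_j)/t}w_j\lesssim H_t(x)\,e^{-Ct\Delta}W(x).$$
It remains to divide by $H_t(x)$ and integrate in $t$.
\end{proof}

\section{A criterion in terms of the potential}

For strongly subcritical potentials, Theorem \ref{main} can be put in geometric form. Let
$$\lambda(B)=\inf_\phi\frac{\int_B(|d\phi|^2+\V_+\phi^2)\,d\mu}{\int_B\phi^2\,d\mu},$$
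where $\phi$ ranges over Lipschitz functions on $M$. This is the Neumann ground state energy of $\Delta+\V_+$ in $B$, and it is at most $(\V_+)_B$.

\begin{Thm}\label{perc}
Let $M$ satisfy \eqref{D} and $(P)$, and let $\V$ be strongly subcritical. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta+\V$ satisfies \eqref{LYh}.
\item[(ii)] For every $\delta\in(0,1)$ there is $\theta\in(0,1)$ such that every ball $B$, of radius $r$, contains a connected open set $U$ with $\mu(B\setminus U)\le\delta\mu(B)$ and
$$\lambda(B(y,\theta r))<\frac\delta{(\theta r)^2},\qquad\forall y\in U.$$
\end{enumerate}
\end{Thm}

Condition (ii) is the counterpart, for potentials, of the uniformity of a domain in the work of Gyrya and Saloff-Coste \cite{GyS} on the Dirichlet heat kernel.

\begin{Exa}\label{tube}
On $\R^n=\R^k\times\R^{n-k}$, let $\V(x',x'')=(1+|x'|^2)^{-1}$. If $k\ge2$, (ii) holds with $U=B\cap\{|y'|>K\theta r\}$, for $K$ large and then $\theta$ small. If $k=1$, it fails, because $\lambda(B(y,s))\ge\frac12s^{-2}$ when $y'=0$ and $s\ge1$. The case $k=2$ is not covered by Corollary \ref{classes}.
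\end{Exa}

\begin{proof}[Proof of Theorem \ref{perc}]
Since $Q\sim Q_+$, Corollary \ref{stab} allows us to assume that $\V\ge0$. Then \eqref{S} holds. We write $s=\theta r$.

\medskip

\noindent{\em Step 1: {\rm(ii)} implies {\rm(i)}.} We verify \PV. Given $\eta$, choose $\tau$ small compared with $\eta$, and then $\delta$ small compared with $\tau$. Let $y_1,\dots,y_N$ be a maximal $s/8$-separated subset of $U$, and $B_i=B(y_i,s/2)$. These balls cover $U$, lie in $2B$ and have bounded overlap, and $N\lesssim\theta^{-\nu}$. There are $\phi_i\ge0$ with
$$\av{\phi_i}_{2,2B_i}=1,\qquad\int_{2B_i}(|d\phi_i|^2+\V\phi_i^2)\,d\mu\le\delta s^{-2}\mu(2B_i).$$
By $(P)$, $\av{\phi_i-1}_{2,2B_i}\lesssim\sqrt\delta$. Hence $\psi_i=\min(1,2\phi_i)$ equals $1$ on $B_i$ outside a set of measure at most $\tau\mu(B_i)$. Let $\zeta_i$ be a cut-off function for $B_i$. Then $\chi=\sum\zeta_i\psi_i$ satisfies (a) and (b) of Definition \ref{defP}, with $A$ depending on $\theta$.

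By $(P)$ again, $\omega_\tau(f,B_i)\le\|w_i\,df\|_2$, where $w_i=Cs(\tau\mu(B_i))^{-1/2}\mathbf 1_{B_i}$. Moreover $\|w_i\,d\psi_i\|_2\le C(\delta/\tau)^{1/2}\le\frac12$. By Lemma \ref{remove}, each Lipschitz $f$ oscillates by at most
$$2\|w_i\psi_i\,df\|_2\le C(\tau,\theta)\,r\mu(B)^{-1/2}\|\chi\,df\|_2$$
on a set $E_i\subset B_i$ with $\mu(B_i\setminus E_i)\le4\tau\mu(B_i)$. If $d(y_i,y_j)<s/4$, then $B_i\cap B_j$ contains $B(y_i,s/4)$, so $E_i$ meets $E_j$. Since $U$ is connected, any two of the $y_i$ are joined by a chain of at most $N$ such steps. The oscillation of $f$ on $\bigcup E_i$ is thus at most $N$ times the above bound. As $\mu(B\setminus\bigcup E_i)\le(\delta+C\tau)\mu(B)\le\eta\mu(B)$, property (c) follows.

\medskip

\noindent{\em Step 2: {\rm(i)} implies {\rm(ii)}.} Fix $\delta$. Let $Z$ be the set of $y\in B$ with $\lambda(B(y,s))\ge\delta s^{-2}$, and $Z_s$ its $s$-neighborhood. Put $\Gamma=|dh|^2+\V h^2$. Taking $\phi=h$, we get
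$$\mu_h(B(y,s))\le\delta^{-1}s^2\int_{B(y,s)}\Gamma\,d\mu,\qquad\forall y\in Z.$$
By \eqref{cacc}, $\int_{2B}\Gamma\,d\mu\lesssim r^{-2}\mu_h(B)$. Summing over a maximal $2s$-separated subset of $Z$, we obtain $\mu_h(Z_s)\lesssim\delta^{-1}\theta^2\mu_h(B)$.

Let $U$ be any union of connected components of $B\setminus\overline Z$. The function $f=\mathbf 1_U\min(1,d(\cdot,Z)/s)$ is Lipschitz on $B$, equals $\mathbf 1_U$ outside $Z_s$, and $|df|\le s^{-1}\mathbf 1_{Z_s}$. By Theorem \ref{known}(b), $\mu_h$ satisfies \eqref{Pp} for some $p<2$. Therefore
$$\frac{\min(\mu_h(U),\mu_h(B\setminus U))}{\mu_h(B)}\lesssim\frac1\theta\Big(\frac{\theta^2}\delta\Big)^{1/p}+\frac{\theta^2}\delta,$$
which tends to $0$ with $\theta$. Given $\tau<\frac13$, take $\theta$ so small that no such union has relative $\mu_h$-measure in $[\tau,1-\tau]$, and that $B\setminus\overline Z$ has relative measure greater than $1-\tau$. If all the components had relative measure less than $\tau$, adding them one at a time would produce a union with relative measure in $[\tau,2\tau]$. So one component has relative measure greater than $1-\tau$. For $\tau$ small, \eqref{Ainf} gives (ii).
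\end{proof}

\section{Riesz transform with potential}

{\em In this section, $M$ satisfies \eqref{D} and $(P)$, $L$ satisfies \eqref{LYh}, and $\|du\|_2^2\lesssim Q(u)$.}

\medskip

This covers cases (i) and (ii) of Corollary \ref{classes}, and all the potentials satisfying the conditions of Theorem \ref{perc}. The operator $L$ is injective, so $dL^{-1/2}$ is well defined and bounded on $L^2$, and $d_hL^{-1/2}$ is an isometry. Consider the Hardy inequality
\begin{equation}\label{H}\tag{$H_p$}
\|v\,dh\|_p\lesssim\|h\,dv\|_p,\qquad\forall v\in C_0^\infty(M).
\end{equation}

\begin{Thm}\label{riesz}
\begin{enumerate}
\item[(i)] Let $1<p<2$ and $p'=\frac p{p-1}$. If $h$ satisfies $(RH_{p'})$, then $dL^{-1/2}$ is bounded on $L^p$. The converse holds if $\nu'>2$ and $M$ satisfies \eqref{Pp}.
\item[(ii)] Let $2<p<\infty$. If $dL^{-1/2}$ is bounded on $L^p$, then \eqref{H} holds. The converse holds if $d\Delta^{-1/2}$ is bounded on $L^p$.
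\end{enumerate}
\end{Thm}

\begin{Rem}
For the Riemannian measure, if the Ricci curvature is non-negative and $\nu'>2$, both statements are equivalences for every $p$. If $h\sim1$ is not constant, \eqref{H} forces $M$ to be $p$-hyperbolic, which is the obstruction found in \cite{Dev}. The use of $d_hL^{-1/2}$ and the duality argument leading to a Hardy inequality come from that paper. Note that \cite{Dev} does not assume $(P)$, so its results are not all contained in ours.
\end{Rem}

\begin{Exa}
Let $n\ge3$, $2\le k\le n$ and $h=(1+|x'|^2)^{\alpha/2}$, with $\alpha>1-\frac k2$, $\alpha\ne0$. Let $\V=-\Delta h/h$. By the classical weighted Hardy inequality, \eqref{H} holds if and only if $(1-\alpha)p<k$, and $Q$ is comparable to the form of Example \ref{tube}. Hence $dL^{-1/2}$ is bounded on $L^p$ exactly when $-\alpha p'<k$ and $(1-\alpha)p<k$. For $k=n$, this is the range in \cite{HL}.
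\end{Exa}

We use two real-variable criteria. The first is due to Blunck and Kunstmann \cite{BK}, see also \cite[Section 8]{AM}. The second is \cite[Theorem 3.1 and Section 5]{AM}. Let $\M$ be the uncentered maximal operator, $C_1=4B$, and $C_j=2^{j+1}B\setminus2^jB$ for $j\ge2$.

\begin{Lem}\label{crit}
\begin{enumerate}
\item[(a)] Let $T$ and $S_r$, $r>0$, be bounded linear operators on $L^2$, and let $1\le p_0<2$ and $2m>\nu$. Assume that, for every ball $B$ and every $f$ supported in $B$, the norms $\|S_rf\|_{L^2(C_j)}$, $j\ge1$, and $\|T(I-S_r)f\|_{L^2(C_j)}$, $j\ge2$, are at most $C4^{-jm}\mu(B)^{1/2}\av f_{p_0,B}$. Then $T$ is bounded on $L^p$ for $p_0<p<2$.
\item[(b)] Let $1<p<q$ and $F,G\ge0$, with $F\in L^1$. Assume that on every ball $B$ one has $F\le F'+F''$, with $\av{F'}_{1,B}\le\inf_BG$ and $\av{F''}_{q,B}\le a\inf_B\M F$. Then $\|\M F\|_p\le C\|G\|_p$, where $C$ depends only on $p$, $q$, $a$ and \eqref{D}.
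\end{enumerate}
\end{Lem}

We fix an integer $m>\nu/2$ and take $S_r=I-(I-e^{-r^2L})^m$. For $X=d$ or $d_h$, we have as in \cite[Lemma 3.1]{ACDH}
\begin{equation}\label{gr}
XL^{-1/2}(I-S_r)=\int_0^\infty g_r(t)\,Xe^{-tL}\,dt,\qquad\int_0^\infty|g_r(t)|\,e^{-c4^jr^2/t}\,\frac{dt}{\sqrt t}\lesssim4^{-jm},
\end{equation}
where $g_r(t)=\pi^{-1/2}\sum_{k=0}^m(-1)^k\binom mk(t-kr^2)^{-1/2}\mathbf 1_{t>kr^2}$.

Let also $R_\varepsilon=(L+\varepsilon)^{-1/2}$. If $q\ge2$ and $(RH_q)$ holds, then by \eqref{norm} the semigroup is uniformly bounded on $L^q$, and so are the powers of $\varepsilon(L+\varepsilon)^{-1}$. Expanding $L^{1/2}R_\varepsilon=(I-\varepsilon(L+\varepsilon)^{-1})^{1/2}$ in a binomial series, we get
\begin{equation}\label{res}
\sqrt\varepsilon\,\|R_\varepsilon\|_{q,q}+\|L^{1/2}R_\varepsilon\|_{q,q}\lesssim1.
\end{equation}
On the other hand, \eqref{LYh} gives, for $f\ge0$ supported in $B$ and $\varepsilon\le r^{-2}$,
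\begin{equation}\label{low}
R_\varepsilon f\gtrsim r\,h_B^{-2}\,(fh)_B\,h\qquad\text{on }B.
\end{equation}

The main ingredient for $p>2$ is the following regularity result, which we prove at the end of the section.

\begin{Pro}\label{reg}
Let $p>2$. Assume that $d\Delta^{-1/2}$ is bounded on $L^p$, and that for all balls,
\begin{equation}\label{morrey}
\av h_{p,B}+r\av{dh}_{p,B}\lesssim h_B.
\end{equation}
Then there is $p_1>p$ such that, if $B_0$ is a ball of radius $R$, and if $|v|\le1$ and $|\Delta_hv|\le R^{-2}$ in $8B_0$, then $\av{h\,dv}_{p_1,B_0}\lesssim h_{B_0}/R$.
\end{Pro}

\begin{proof}[Proof of Theorem \ref{riesz}]
{\em Step 1: sufficiency for $p<2$.} We show that $(RH_{p'})$ implies the boundedness of $XL^{-1/2}$ on $L^p$, both for $X=d$ and for $X=d_h$. Choose $p_0\in(1,p)$ such that $(RH_{p_0'})$ holds. For $y\in M$, $\rho\ge0$ and $E=M\setminus B(y,\rho)$,
$$\|p_t^\V(\cdot,y)\|_{L^2(E)}+\sqrt t\,\|Xp_t^\V(\cdot,y)\|_{L^2(E)}\lesssim\frac{h(y)\,e^{-c\rho^2/t}}{\mu_h(B(y,\sqrt t))^{1/2}}.$$
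The first bound comes from \eqref{LYh}. For the second, split $p_{t/2}^\V(\cdot,y)$ into its parts inside and outside $B(y,\rho/2)$, and apply \eqref{gaff}. If $y\in B$, then $\mu_h(B)\lesssim(1+r/\sqrt t)^C\mu_h(B(y,\sqrt t))$. Moreover,
$$\mu_h(B)^{-1/2}\int_B|f|h\,d\mu\lesssim\mu(B)^{1/2}\av f_{p_0,B}.$$
By Minkowski's inequality, for $f$ supported in $B$ we obtain the bound for $S_rf$ required in Lemma \ref{crit}(a), as well as
$$\sqrt t\,\|Xe^{-tL}f\|_{L^2(C_j)}\lesssim e^{-c4^jr^2/t}\mu(B)^{1/2}\av f_{p_0,B},\qquad j\ge2.$$
In view of \eqref{gr}, Lemma \ref{crit}(a) applies.

\medskip

\noindent{\em Step 2: necessity for $p<2$.} If $(P_q)$ holds with $q\le2<\nu'$, and if $u_{2^jB}\to0$, then summing the differences of the means $u_{2^jB}$ gives
\begin{equation}\label{tele}
|u_B|\lesssim r\mu(B)^{-1/q}\|du\|_q.
\end{equation}
Let $f\ge0$ be bounded and supported in $B$. As $\varepsilon\to0$, $R_\varepsilon f\in L^2$ increases to a function $u$, and $dR_\varepsilon f\to dL^{-1/2}f$ in $L^2$. By \eqref{tele} with $q=2$, applied to $R_\varepsilon f$ on the balls $2^jB$, the function $u$ is locally integrable and $u_{2^jB}\to0$. Thus $du=dL^{-1/2}f$. Now \eqref{low}, and \eqref{tele} with $q=p$, give $(fh)_B\lesssim h_B\av f_{p,B}$. By duality, this is $(RH_{p'})$.

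\medskip

\noindent{\em Step 3: necessity for $p>2$.} We first prove \eqref{RH}. Suppose that $(RH_q)$ holds for some $q\in[2,p]$, and let $u=R_\varepsilon\mathbf 1_B$ with $\varepsilon=r^{-2}$. By interpolation, $dL^{-1/2}$ is bounded on $L^q$. So \eqref{res} gives $\av u_{q,B}+r\av{du}_{q,B}\lesssim r$. By Theorem \ref{known}(a) and \eqref{low}, $(RH_{\sigma q})$ holds. Starting from $q=2$, we reach \eqref{RH} in finitely many steps.

By Step 1, $d_hL^{-1/2}$ is then bounded on $L^{p'}$. Let $u=hv$ with $v\in C_0^\infty(M)$. The identity $(L^{1/2}u,f)=(d_hu,d_hL^{-1/2}f)$ yields
$$\|d(hv)\|_p\lesssim\|L^{1/2}u\|_p\lesssim\|d_hu\|_p=\|h\,dv\|_p,$$
and \eqref{H} follows.

\medskip

\noindent{\em Step 4: sufficiency for $p>2$.} Applied to a cut-off function, \eqref{H} gives $r\av{dh}_{p,B}\lesssim\av h_{p,2B}$. Hence $\av h_{\sigma p,B}\lesssim\av h_{p,2B}$, and \eqref{morrey} follows from Lemma \ref{lower}.

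Let $T=d_hL^{-1/2}$ and $f\in L^2\cap L^p$. Splitting $f$ over the sets $C_j$, and using \eqref{gaff} and \eqref{gr} for $j\ge2$, we get
\begin{equation}\label{T1}
\av{T(I-S_r)f}_{2,B}^2\lesssim\inf_B\M(f^2).
\end{equation}
We claim that, for $r^2\le t\le mr^2$,
\begin{equation}\label{T2}
\av{Te^{-tL}f}_{p_1,B}\lesssim\sum_{j\ge0}e^{-c4^j}\av{Tf}_{2,2^jB}.
\end{equation}
By density in $L^2$, it is enough to consider $f=L^{1/2}(hv_0)$. Then $Tf=h\,dv_0$ and $Te^{-tL}f=h\,dv$, where $v=e^{-t\Delta_h}(v_0-k)$ and $k$ is the $\mu_h$-mean of $v_0$ on $B$. By the Gaussian bounds for the heat kernel of $\Delta_h$ and its time derivative, and by $(P)$ for $\mu_h$, we have on $8B$
$$|v|+r^2|\Delta_hv|\lesssim\sum_{j\ge0}\frac{e^{-c4^j}}{\mu_h(2^jB)}\int_{2^jB}|v_0-k|\,d\mu_h\lesssim\frac r{h_B}\sum_{j\ge0}e^{-c'4^j}\av{h\,dv_0}_{2,2^jB}.$$
Proposition \ref{reg} now gives \eqref{T2}. By \eqref{T1} and \eqref{T2}, Lemma \ref{crit}(b) applies to $F=|Tf|^2$ with the exponents $p/2<p_1/2$. So $T$ is bounded on $L^p$.

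Finally, \eqref{H} gives $\|du\|_p\lesssim\|d_hu\|_p$ for compactly supported $u$. Using cut-off functions for large balls, this extends to all $u\in L^p$ with $d_hu\in L^p$. Taking $u=R_\varepsilon f$ and using \eqref{res}, we obtain
$$\|dR_\varepsilon f\|_p\lesssim\|TL^{1/2}R_\varepsilon f\|_p\lesssim\|f\|_p.$$
It remains to let $\varepsilon\to0$.
\end{proof}

The proof of Proposition \ref{reg} follows the comparison method of Caffarelli and Peral \cite{CP} and of Shen \cite{Sh}. That method usually requires coefficients which are nearly constant on all small balls. We do not need this, because on a ball where $h$ is far from constant, $h\,dv$ is controlled by $dh$.

\begin{proof}[Proof of Proposition \ref{reg}]
By elliptic regularity, $\Phi=h(|dv|+1/R)$ is continuous on $\Omega=8B_0$.

\medskip

\noindent{\em Step 1: local estimates.} There is $s_1<2$ such that, whenever $2B\subset\Omega$,
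\begin{equation}\label{loc}
\av\Phi_{2,B}\lesssim h_B\Big(\frac{\osc_{2B}v}r+\frac1R\Big),\qquad h_B\osc_Bv\lesssim r\av\Phi_{s_1,2B}.
\end{equation}
The first is Caccioppoli's inequality for $\Delta_h$. For the second, Theorem \ref{known}(b) and (c), applied to $\mu_h$, give for some $s<2$
$$\osc_Bv\lesssim r\Big(\frac1{\mu_h(2B)}\int_{2B}\Phi^sh^{2-s}\,d\mu\Big)^{1/s}.$$
We then use H\"older's inequality and \eqref{RH}, with $s_1\in(s,2)$ so close to $2$ that $(2-s)s_1/(s_1-s)\le p$. By \eqref{loc}, $\av\Phi_{2,B}\lesssim\av\Phi_{s_1,4B}$ when $4B\subset\Omega$. Gehring's lemma provides $s_2>2$ such that
\begin{equation}\label{meyers}
\av\Phi_{s_2,B}\lesssim\av\Phi_{2,2B}\qquad\text{whenever }2B\subset\Omega.
\end{equation}

\medskip

\noindent{\em Step 2: balls on which $h$ is nearly constant.} Let $\delta\in(0,\frac14)$, and let $B$ satisfy $r\le R$, $4B\subset\Omega$ and
\begin{equation}\label{flat}
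r\av{dh}_{2,2B}<\delta\,h_{2B}.
\end{equation}
Set $N=\av\Phi_{2,4B}$. We construct a function $w$ with $\Delta w=0$ in $2B$ and
\begin{equation}\label{comp}
\av{dw}_{2,2B}\lesssim N,\qquad\av{h\,dv-dw}_{2,2B}\lesssim\delta^\gamma N+\delta^{-1/2}h_{2B}/R,
\end{equation}
where $\gamma=\frac12-\frac1{s_2}$ and the constants do not depend on $\delta$.

Normalize $h_{2B}=1$, and write $\av\cdot$ for $\av\cdot_{2,2B}$. After subtracting a constant from $v$, \eqref{loc} gives $|v|\lesssim rN$ on $2B$. Let $\psi=\min(h,1)$ and $u=\psi v$, so that $\av{du-\psi\,dv}\lesssim\delta N$. By $(P)$, the set $E=2B\cap\{|h-1|>\sqrt\delta\}$ has measure at most $C\delta\mu(B)$, so $\av{\Phi\mathbf 1_E}\lesssim\delta^\gamma N$ by \eqref{meyers}. The forms $h\,dv$, $\psi\,dv$ and $\psi^2dv$ are bounded by $\Phi$, and differ by at most $C\sqrt\delta\,\Phi$ outside $E$. Therefore
\begin{equation}\label{close}
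\av{du-h\,dv}+\av{du-\psi^2dv}\lesssim\delta^\gamma N.
\end{equation}
Let $w$ be harmonic in $2B$, with $z=u-w\in W_0^{1,2}(2B)$. Then $\av{dw}\le\av{du}\lesssim N$, and $|z|\lesssim rN$ by the maximum principle. Testing the equation for $v$ against $z\max(h,1)^{-2}$, we find
$$\int\psi^2(dv,dz)\,d\mu=2\int_{\{h>1\}}\frac zh\,(dv,dh)\,d\mu+\int\psi^2z\,\Delta_hv\,d\mu.$$
The right-hand side is at most $C(\delta N^2+N/R)\mu(B)$ in absolute value. Since $\int|dz|^2\,d\mu=\int(du,dz)\,d\mu$, \eqref{close} gives
$$\av{dz}^2\lesssim\delta^\gamma N\av{dz}+\delta N^2+\delta^{-1}R^{-2}.$$
Together with \eqref{close}, this proves \eqref{comp}.

\medskip

\noindent{\em Step 3: the estimate in $L^p$.} Let $x_0$ be the center of $B_0$, and define
\begin{gather*}
\zeta=\Big(1-\frac{d(x_0,\cdot)}{2R}\Big)_+,\qquad F=\zeta^\nu\Phi^2,\qquad\Psi=\Big(|dh|^2+\frac{h^2+h_{B_0}^2}{R^2}\Big)\mathbf 1_{4B_0},\\
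G=C\delta^{2\gamma}\M F+C\delta^{-2}\M\Psi.
\end{gather*}
We check the hypothesis of Lemma \ref{crit}(b) with the exponents $p/2<q/2$, where $q$ comes from Theorem \ref{known}(d). Let $B$ be a ball meeting $2B_0$, and $\zeta^*=\sup_B\zeta$.

If $r\ge R\zeta^*/20$, take $F'=F$ and $F''=0$. By \eqref{loc} on $2B_0$,
$$F_B\lesssim(\zeta^*)^\nu\,\frac{\mu(B_0)}{\mu(B)}\,\frac{h_{B_0}^2}{R^2}\lesssim\inf_B\M\Psi.$$
For the last inequality, use \eqref{D} and $B\subset4B_0$ if $r\le R$, and $B_0\subset4B$ if $r>R$.

If $r<R\zeta^*/20$, then $\zeta\sim\zeta^*$ on $4B$. Hence $4B\subset2B_0$ and $(\zeta^*)^\nu N^2\lesssim\inf_B\M F$. When \eqref{flat} fails, we again take $F'=F$ and $F''=0$, since \eqref{loc} and $|v|\le1$ give
$$\av\Phi_{2,B}\lesssim h_B/r\lesssim\delta^{-1}\av{dh}_{2,2B}.$$
When \eqref{flat} holds, we take
$$F'=2(\zeta^*)^\nu\big(|h\,dv-dw|+h/R\big)^2,\qquad F''=2(\zeta^*)^\nu|dw|^2.$$
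The required bounds follow from \eqref{comp} and Theorem \ref{known}(d), with $a$ independent of $\delta$.

We conclude that $\|\M F\|_{p/2}\lesssim\delta^{2\gamma}\|\M F\|_{p/2}+\delta^{-2}\|\Psi\|_{p/2}$. The left-hand side is finite, because $F$ is bounded with compact support. For $\delta$ small the first term on the right can be absorbed, and \eqref{morrey} yields
\begin{equation}\label{Lp}
\av{h\,dv}_{p,B_0}\lesssim h_{B_0}/R.
\end{equation}

\medskip

\noindent{\em Step 4: gain in the exponent.} If $16B\subset\Omega$, we may apply \eqref{Lp}, with $B$ in place of $B_0$, to $(v-k)/(\osc_{8B}v+r^2/R^2)$, where $k$ is a value of $v$ in $B$. By \eqref{loc} and \eqref{morrey}, this gives $\av\Phi_{p,B}\lesssim\av\Phi_{2,16B}$. By Gehring's lemma and \eqref{loc}, there is $p_1>p$ such that $\av\Phi_{p_1,B_0}\lesssim\av\Phi_{2,2B_0}\lesssim h_{B_0}/R$.
\end{proof}

\end{document}
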